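\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eH}{\widetilde{\mathcal{H}}}
\newcommand{\B}{\partial M}
\newcommand{\Mint}{\mathring{M}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ti}{\mathrm{Ti}}
\newcommand{\Spi}{\mathrm{Spi}}
\DeclareMathOperator{\tr}{tr}
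\DeclareMathOperator{\Ric}{Ric}

\title{Projective and Carrollian geometry of the extended boundary\\ from its tautological cotractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Borthwick and Herfray: the extended boundaries at time/space-like infinity of a projectively compact Ricci flat manifold carry a canonical projective structure, with a holonomy reduction to a strong Carrollian geometry. A point of the extended boundary is a cotractor of the bulk, so the pullback of the cotractor bundle has a tautological section. We show that this pullback is the normal tractor bundle of the extended boundary, and obtain the Carrollian connection by differentiating the tautological section twice. The proof needs no gauge fixing, asymptotic expansion or ambient manifold, and the projective structure it produces extends across null infinity.
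\end{abstract}

\tableofcontents

\section{Introduction}

A holonomy reduction of a Cartan connection cuts the underlying manifold into curved orbits, each with a Cartan geometry of its own~\cite{CGH}. Projective compactifications of Ricci flat metrics are of this kind, as \v{C}ap and Gover showed~\cite{CG}; see also~\cite{FG}. The metric lives on the interior $\Mint$ of a manifold with boundary $M$ and, in Lorentzian signature, the boundary splits into timelike, null and spacelike infinity:
\[ \B=\Hc_-\sqcup\Hc_0\sqcup\Hc_+ . \]
For Minkowski space these are two hyperbolic spaces, two conformal spheres and a de Sitter space.

Translations of Minkowski space act trivially on this boundary. To make them visible one adds a line over each point, an idea which goes back to Ashtekar and Hansen~\cite{AH}. Figueroa-O'Farrill, Have, Prohazka and Salzer~\cite{FHPS} described the resulting spaces $\Ti$ and $\Spi$ as homogeneous spaces of the Poincar\'e group. Borthwick and Herfray~\cite{BH1} defined their curved counterparts, the \emph{extended boundaries} $\eH_\pm\to\Hc_\pm$, and went on to prove the following, which is the main result of~\cite{BH2}.

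\begin{theo*}
Let $\hat g$ be a projectively compact Ricci flat metric of signature $(p,q)$ on the interior of a manifold with boundary $M$ of dimension $n\geq2$. The extended boundaries $\eH_\pm$ carry a canonical projective structure whose normal Cartan connection admits a holonomy reduction to the Poincar\'e group $O(p,q)\ltimes\R^n$. The reduced geometry is an effective, torsion-free Cartan geometry modelled on $\Spi$ or $\Ti$. It is equivalent to a strong Carrollian structure whose connection lies in the projective class.
\end{theo*}

Here a \emph{strong Carrollian structure}~\cite{DGHZ} consists of a symmetric $2$-tensor $h$, a nowhere vanishing vector field $\n$ spanning its kernel, and a torsion-free connection preserving both. We allow $h$ to be indefinite. The associated Cartan geometries are discussed in~\cite{Her}.

The purpose of this article is to give a simpler proof, which is contained in Theorems~\ref{thm:projective}, \ref{thm:carroll} and~\ref{thm:cartan}. Proposition~\ref{prop:explicit} recovers the explicit formulae of~\cite{BH2}, and so shows that the geometry is the same. No result of~\cite{BH1,BH2} is used.

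The original proof builds a non-effective Cartan geometry on $M$, with a tractor bundle of rank $n+2$. It fixes a gauge in the interior and other gauges near the boundary, expands the transition functions to check that they are regular, and glues. The outcome is then transferred to $\eH_\pm$, and the projective structure comes last. Two other approaches are in the literature. Borthwick, Chantreau and Herfray~\cite{BCH} obtain a Carrollian connection by working with Beig--Schmidt expansions; they allow a non-zero mass aspect, which projective compactness excludes and which we do not treat. Alternatively, $\Ti$ and $\Spi$ can be realised as hypersurfaces of an ambient manifold of dimension $n+1$~\cite{BH1,BH3,BGM}.

Our strategy is suggested by the flat model, where $\Ti$ and $\Spi$ are spaces of affine hyperplanes~\cite{FHPS}. Parallel cotractors on Minkowski space are affine functions. They form a vector space of dimension $n+1$, with a distinguished element $I$, the constant function $1$, and a degenerate quadratic form $H$, the squared norm of the gradient. In this space $\Spi$ and $\Ti$ are the quadrics $H(S,S)=\pm1$. Like any hypersurface transverse to its position vector $S$, they inherit a connection from the Gauss formula of centro-affine geometry~\cite{NS}:
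\begin{equation}\label{eq:gauss}
\nabla_U\nabla_VS=\nabla_{\tn_UV}S-Q(U,V)\,S .
\end{equation}
This formula still makes sense in the curved case. The extended boundary is a subset of the cotractor bundle $\T^*$, so the pullback of $\T^*$ has a tautological section $S$, which replaces the position vector. Curvature leaves two things to check. The connection $\tn$ must be torsion-free, which follows from the Bianchi identity. The pulled back connection must be normal, which follows by comparing two traces.

The tools are classical. Lemma~\ref{lem:bulk} is due to \v{C}ap and Gover, and Lemma~\ref{lem:recognition} is a projective instance of the characterisation of normal tractor bundles in~\cite{CG02}; we prove both. The trace argument is modelled on the identification of the tractor bundle of $\B$ with a subbundle of that of $M$~\cite{CG,FG}. The pullback of $\T^*$ to its own total space is used for a different purpose in~\cite{DGW}. What we add is the observation that this pullback is the tractor bundle of the extended boundary.

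Section~\ref{sec:review} recalls the tractor calculus and the definition of $\eH_\pm$. The projective structure is constructed in Section~\ref{sec:projective}. In Section~\ref{sec:reduction} we derive its holonomy reduction, compare with~\cite{BH2}, and show that the Carrollian connection is itself projectively compact.

\section*{Notations}
The letters $U,V,W$ denote vector fields or tangent vectors. Connections on tractor bundles and on their pullbacks are all written $\nabla$, whereas affine connections carry a decoration. Pullback signs are usually omitted. Curvature is $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, and $\Ric(V,W)=\tr(U\mapsto R(U,V)W)$. Adding a $1$-form $\Upsilon$ to an affine connection means adding $\Upsilon(U)V+\Upsilon(V)U$ to the derivative of $V$ along $U$. Signature $(p,q)$ means $p$ minus signs and $q$ plus signs.

\section{Review of projective tractors and compactification}\label{sec:review}

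\subsection{The tractor connection}

Let $M$ be an $n$-manifold, possibly with boundary, with a projective structure, and let $\E(w)$ be the bundle of projective densities of weight $w$. A \emph{scale} is a positive section $\tau$ of $\E(1)$. The volume density $\tau^{-(n+1)}$ is preserved by exactly one connection $\nabla^\tau$ of the projective class. Its Schouten tensor is $P=\Ric/(n-1)$.

The cotractor bundle is $\T^*=J^1\E(1)$, and $D$ denotes the $1$-jet of a density. Evaluation of jets is a section $X$ of $\T\otimes\E(1)$. Given a scale, we put $x=\tau^{-1}X\in\Gamma(\T)$. We use the following standard properties of the normal tractor connection~\cite{BEG}.\footnote{In abstract indices $\nabla_Ux=\tau^{-1}U^aW^A_a$, and \eqref{eq:tractor} reads $\nabla_aX^A=W^A_a$, $\nabla_aW^B_b=-P_{ab}X^B$. The identities in (T4) hold because $\Omega$ is built from the Weyl and Cotton tensors, whose totally skew parts vanish, and the Weyl tensor is trace-free.}
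\begin{itemize}
\item[(T1)] The map $(c,U)\mapsto cx+\nabla_Ux$ is an isomorphism $\R\oplus TM\to\T$, and
\begin{equation}\label{eq:tractor}
\nabla_U\nabla_Vx=\nabla_{\nabla^\tau_UV}x-P(U,V)\,x .
\end{equation}
\item[(T2)] For any function $f$, the cotractor $D(f\tau)$ takes the value $f$ on $x$ and $Uf$ on $\nabla_Ux$.
\item[(T3)] The bundle $\T$ has a canonical parallel volume density $\mu$, given by
\[ \mu(x,\nabla_{U_1}x,\dots,\nabla_{U_n}x)=\tau^{-(n+1)}(U_1,\dots,U_n). \]
\item[(T4)] The curvature $\Omega$ satisfies $\Omega(U,V)x=0$ and the Bianchi identity
\[ \Omega(U,V)\nabla_Wx+\Omega(V,W)\nabla_Ux+\Omega(W,U)\nabla_Vx=0 . \]
For any vector $V$ and tractor $t$, the endomorphism $U\mapsto\Omega(U,V)t \bmod x$ of $TM\simeq\T/\R x$ is trace-free.
\end{itemize}

\subsection{Projective compactification}

An affine connection $\hat\nabla$ on $\Mint$ is \emph{projectively compact of order $\alpha>0$} if, near each boundary point, $\hat\nabla+\dd\rho/(\alpha\rho)$ extends smoothly to $\B$ for some boundary defining function $\rho$~\cite{CG}. Its projective structure, and hence its tractor connection, then extend to $M$.

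From now on $\hat g$ is a Ricci flat metric of signature $(p,q)$ whose Levi-Civita connection $\hat\nabla$ is projectively compact. We let $\sigma$ be the scale on $\Mint$ for which $\sigma^{-(n+1)}$ is the volume density of $\hat g$, and put $\hat x=\sigma^{-1}X$.

\begin{lemm}[\v{C}ap--Gover]\label{lem:bulk}
The cotractor $I=D\sigma$ extends to a nowhere vanishing parallel cotractor on $M$. Its kernel $K\subset\T$ carries a parallel metric $\langle\cdot,\cdot\rangle$ of signature $(p,q)$, given on $\Mint$ by $\langle\nabla_U\hat x,\nabla_V\hat x\rangle=\hat g(U,V)$. The density $\sigma=I(X)$ is a defining density for $\B$ and, in any scale,
\begin{equation}\label{eq:K}
K=\{cx+\nabla_Ux \;:\; c\in\R,\ U\in T\B\}\qquad\text{along }\B .
\end{equation}
\end{lemm}

\begin{proof}
On $\Mint$ we have $I(\hat x)=1$ and $I(\nabla_U\hat x)=0$ by (T2). In the scale $\sigma$ the Schouten tensor vanishes, so \eqref{eq:tractor} shows that $I$ is parallel and that $U\mapsto\nabla_U\hat x$ identifies $(TM,\hat\nabla)$ with $(K,\nabla)$. The metric on $K$ is therefore parallel. Parallel transport along the lines of a collar extends $I$ and this metric smoothly to $M$, and the extensions are parallel by continuity.

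Thus $\sigma=I(X)$ is smooth on $M$. If it were non-zero at a boundary point, then $\hat\nabla=\nabla^\sigma$ would be smooth there, and so would $\dd\rho/\rho$, which is absurd. Hence $I(x)=0$ along $\B$. Since $I\neq0$, the $1$-form $U\mapsto I(\nabla_Ux)=U(\sigma/\tau)$ does not vanish there. This proves the last two claims.
\end{proof}

By (T3) and continuity, $\mu$ is the product of $|I|$ and the metric volume density of $K$. We define a parallel map $H:\T^*\to K$, and a parallel bilinear form on $\T^*$ denoted by the same letter, by
\[ \langle H\xi,t\rangle=\xi(t)\quad(t\in K),\qquad H(\xi,\eta)=\langle H\xi,H\eta\rangle . \]
The map is onto, and both the map and the form have kernel $\R I$.

Along $\B$ the tractor $X$ lies in $K$, so we may form the density\footnote{In~\cite{BH2}, where the signature is Lorentzian, $\lambda_0$ is introduced as $-\det\bar h^{ab}$, with $\bar h^{ab}$ the restriction of the inverse metric of $K$ to the annihilator of $X$. The two definitions agree by Cramer's rule and the description of $\mu$ just given.} $\lambda_0=\langle X,X\rangle$. Its sign defines the orbits $\Hc_\pm=\{\pm\lambda_0>0\}$ and $\Hc_0=\{\lambda_0=0\}$. On $\Hc_\pm$ we write $\eps=\pm1$ and $\tau_0=|\lambda_0|^{1/2}$. In a scale extending $\tau_0$ we have, for $U,V$ tangent to $\Hc_\pm$,
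\begin{equation}\label{eq:h}
\langle x,x\rangle=\eps,\qquad\langle x,\nabla_Ux\rangle=0,\qquad h(U,V):=\langle\nabla_Ux,\nabla_Vx\rangle .
\end{equation}
By \eqref{eq:K}, $h$ is a metric. Its signature $(r,s)$ is $(p,q-1)$ on $\Hc_+$ and $(p-1,q)$ on $\Hc_-$.

\subsection{The extended boundary}

\begin{defi}[\cite{BH1,BH2}]
The \textbf{extended boundary} $\eH_\pm$ is the set of $1$-jets $\xi\in J^1\E(1)=\T^*$, at points of $\Hc_\pm$, whose restriction to the boundary is the $1$-jet of $\tau_0$.
\end{defi}

Take a scale extending $\tau_0$. By (T2), the condition on $\xi$ is that $\xi(x)=1$ and $\xi(\nabla_Ux)=0$ for all $U\in T\B$. By \eqref{eq:K} and \eqref{eq:h}, this says that $\xi|_K=\eps\langle x,\cdot\rangle$, that is, $H(\eps\xi)=x$. The last equation makes sense in any scale and on the whole boundary, so we set
\begin{equation}\label{eq:extended}
\eH=\{S\in\T^*|_{\B}\;:\;HS=x\},\qquad\pi:\eH\to\B .
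\end{equation}
This is an $n$-manifold, and a principal $\R$-bundle for the action $S\mapsto S+uI$. We call its generator $\n$. Replacing $\tau$ by $e^{-f}\tau$ multiplies $x$, and hence $S$, by $e^f$. Viewed as a set of rays in $\T^*$, the manifold $\eH$ is therefore independent of the scale. Over $\Hc_\pm$, in the scale $\tau_0$, the map $\xi\mapsto S=\eps\xi$ identifies $\eH_\pm$ with the open subset $\pi^{-1}(\Hc_\pm)$ of $\eH$.

\section{The tautological cotractor and the projective structure}\label{sec:projective}

\subsection{Recognising a tractor bundle}

\begin{lemm}\label{lem:recognition}
Let $E$ be a vector bundle over a manifold $B$ of dimension $n\geq2$, with a connection $\nabla$ of curvature $F$ and a parallel volume density $\mu$. Let $S$ be a section such that:
\begin{itemize}
\item[(a)] $(c,U)\mapsto cS+\nabla_US$ is an isomorphism $\R\oplus TB\to E$;
\item[(b)] $F(U,V)S=0$;
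\item[(c)] for any vector $V$ and $\psi\in E$, the endomorphism $U\mapsto F(U,V)\psi\bmod S$ of $TB\simeq E/\R S$ is trace-free.
\end{itemize}
Then \eqref{eq:gauss} defines a torsion-free connection $\tn$ with Schouten tensor $Q$. Replacing $S$ by $e^fS$ replaces $\tn$ by $\tn+\dd f$. Moreover, $(E,\nabla)$ is canonically the normal tractor bundle of the projective class $[\tn]$, with $S$ on the ray of the canonical tractor.
\end{lemm}

\begin{proof}
By (a) and the Leibniz rule, \eqref{eq:gauss} defines a connection $\tn$ and a tensor $Q$. If $T$ is the torsion of $\tn$, the skew part of \eqref{eq:gauss} is
\[ F(U,V)S=\nabla_{T(U,V)}S-\big(Q(U,V)-Q(V,U)\big)S . \]
So by (b), $T=0$ and $Q$ is symmetric. Differentiating \eqref{eq:gauss} once more shows that, with $\widetilde R$ the curvature of $\tn$,
\[ F(U,V)\nabla_WS\equiv\nabla_{\widetilde R(U,V)W-Q(V,W)U+Q(U,W)V}\,S\mod S . \]
Taking the trace in $U$ and using (c) gives $\widetilde\Ric=(n-1)Q$. The rule for rescaling $S$ follows from
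\[ \nabla_U\nabla_V(e^fS)\equiv e^f\big(\nabla_U\nabla_VS+(Uf)\nabla_VS+(Vf)\nabla_US\big)\mod S . \]

By \eqref{eq:gauss}, the volume density $\mu(S,\nabla_{U_1}S,\dots,\nabla_{U_n}S)$ on $B$ is preserved by $\tn$. Write it as $\tilde\tau^{-(n+1)}$, and let $\tilde x$ be the tractor on $B$ attached to the scale $\tilde\tau$. Then \eqref{eq:gauss} is exactly equation \eqref{eq:tractor} for $\tilde x$. Hence $cS+\nabla_US\mapsto c\tilde x+\nabla_U\tilde x$ is an isomorphism of bundles with connection. It is unchanged when $S$ is multiplied by $e^f$, because $\tilde x$ is then multiplied by $e^f$ too.
\end{proof}

\subsection{Projective structure on the extended boundary}

Equip $E=\pi^*\T^*\to\eH$ with the pullback of the tractor connection. It inherits the parallel objects $I$ and $H$, and a parallel volume density. Since the points of $\eH$ are cotractors, $E$ has a \emph{tautological section} $S$, whose value at a point is that point. Write $\bar U=\pi_*U$. Along a fibre of $\pi$, the connection is ordinary differentiation in a fixed vector space. This and the derivative of \eqref{eq:extended} give
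\begin{equation}\label{eq:basic}
HS=x,\qquad H\nabla_US=\nabla_{\bar U}x,\qquad\nabla_\n S=I .
\end{equation}

\begin{theo}\label{thm:projective}
The pair $(E,S)$ satisfies the hypotheses of Lemma~\ref{lem:recognition}. Consequently $\eH$ has a canonical projective structure, whose normal tractor bundle is $\pi^*\T^*$.
\end{theo}

\begin{proof}
Two facts about the curvature of $M$ will be used. Since $I$ is parallel, $\Omega$ takes its values in $K$. Since the metric of $K$ is parallel, $\Omega$ acts on $K$ by skew endomorphisms. As $x\in K$ along $\B$ and $\Omega x=0$, it follows that at boundary points
\begin{equation}\label{eq:skew}
\langle x,\Omega(W,W')t\rangle=0\qquad\text{for all }W,W'\in TM,\ t\in K .
\end{equation}

(a) By \eqref{eq:basic} and \eqref{eq:K}, $H$ maps the elements $cS+\nabla_US$ onto $K$. These elements include $I$, which spans $\ker H$. They therefore fill $E$, and the dimensions agree.

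(b) For a tractor $t$ we have
\[ \big(F(U,V)S\big)(t)=-S\big(\Omega(\bar U,\bar V)t\big)=-\langle x,\Omega(\bar U,\bar V)t\rangle . \]
This vanishes for $t=x$. For $t=\nabla_Wx$, with $W\in TM$ arbitrary, the Bianchi identity turns it into
\[ \langle x,\Omega(\bar V,W)\nabla_{\bar U}x\rangle+\langle x,\Omega(W,\bar U)\nabla_{\bar V}x\rangle . \]
Both terms vanish by \eqref{eq:skew}, because $\nabla_{\bar U}x$ and $\nabla_{\bar V}x$ lie in $K$.

(c) Fix $V$ and $\psi$, and define endomorphisms $A$ of $T\eH$ and $A'$ of $TM$ by
\[ F(U,V)\psi\equiv\nabla_{AU}S\mod S,\qquad\Omega(W,\bar V)H\psi\equiv\nabla_{A'W}x\mod x . \]
Applying the parallel map $H$ to the first relation gives $\pi_*A=A'\pi_*$. Also $A\n=0$, since $F$ is a pullback. Hence $\tr A=\tr(A'|_{T\B})$. But $\Omega$ takes its values in $K$, so by \eqref{eq:K} the whole image of $A'$ lies in $T\B$. Thus $\tr(A'|_{T\B})=\tr A'$, which is zero by (T4).

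Finally, a change of scale multiplies $S$ by a positive function, which does not affect the projective class.
\end{proof}

The construction involves only $\hat g$ and the manifold $M$. It is therefore natural under diffeomorphisms of manifolds with boundary which restrict to isometries of the interiors.

\section{Holonomy reduction on the extended boundary}\label{sec:reduction}

\subsection{Carrollian structure}

We now restrict to $\eH_\pm$ and use the scale $\tau_0$. By \eqref{eq:h} and \eqref{eq:basic},
\begin{equation}\label{eq:products}
H(S,S)=\eps,\qquad H(S,\nabla_US)=0,\qquad H(\nabla_US,\nabla_VS)=h(U,V),
\end{equation}
where $h$ now stands for $\pi^*h$, a symmetric tensor with kernel $\R\n$.

\begin{theo}\label{thm:carroll}
The triple $(h,\n,\tn)$ is a strong Carrollian structure on $\eH_\pm$. The Schouten tensor of $\tn$ is $Q=\eps h$.
\end{theo}

\begin{proof}
The connection is torsion-free by Theorem~\ref{thm:projective}. Differentiate the last two identities of \eqref{eq:products} using \eqref{eq:gauss}. The first of them gives $h-\eps Q=0$, and the second gives $\tn h=0$. Putting $V=\n$ in \eqref{eq:gauss} gives $0=\nabla_UI=\nabla_{\tn_U\n}S-Q(U,\n)S$, so $\tn\n=0$.
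\end{proof}

\subsection{Cartan geometry}

Let $\mathbb V=\R\oplus\R^{p,q}$, let $\mathsf I=(1,0)$, and let $\mathsf H$ be the degenerate form on $\mathbb V$ pulled back from $\R^{p,q}$. The stabiliser of $(\mathsf I,\mathsf H)$ is the Poincar\'e group
\[ G=\left\{\begin{pmatrix}1&\chi\\0&A\end{pmatrix}:A\in O(p,q),\ \chi\in(\R^n)^*\right\}\simeq O(p,q)\ltimes\R^n . \]
Fix $\mathsf S\in\R^{p,q}$ with $\mathsf H(\mathsf S,\mathsf S)=\eps$. Its stabiliser in $G$ is $G_\pm\simeq O(r,s)\ltimes\R^{n-1}$. Its orbit $G/G_\pm$ is the quadric $\{\mathsf H=\eps\}$, which is $\Spi$ for $\eps=1$ and $\Ti$ for $\eps=-1$. The quadric spans $\mathbb V$, so $G$ acts effectively on it.

\begin{theo}\label{thm:cartan}
The parallel tractors $I$ and $H$ reduce the holonomy of the normal projective Cartan connection of $\eH_\pm$ to $G$. The reduced geometry is a torsion-free Cartan geometry modelled on $G/G_\pm$, and is equivalent to the strong Carrollian structure $(h,\n,\tn)$. Its curvature satisfies $F(\n,\cdot)=0$.
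\end{theo}

\begin{proof}
By Theorem~\ref{thm:projective}, $I$ and $H$ are parallel for the normal tractor connection of $\eH_\pm$. The frames $\phi:\mathbb V\to E$ which carry $(\mathsf I,\mathsf H)$ to $(I,H)$ form a principal $G$-bundle preserved by parallel transport. This is the holonomy reduction. Let $\varpi$ be its connection form, and $\mathcal P$ the principal $G_\pm$-subbundle on which $\phi(\mathsf S)=S$.

If a vector $\dot\phi$ tangent to $\mathcal P$ projects to $U$, then $\varpi(\dot\phi)\mathsf S=\phi^{-1}\nabla_US$. By (a) and \eqref{eq:products}, the map $U\mapsto\phi^{-1}\nabla_US$ is an isomorphism onto $\mathsf S^\perp\simeq\mathfrak g/\mathfrak g_\pm$. So $\varpi|_{\mathcal P}$ is a Cartan connection. Its curvature is $F$, which is a pullback, and its torsion is $F(\cdot,\cdot)S=0$.

The normal projective Cartan connection is the connection form of $E$, restricted to the unimodular frames which send $\mathsf S$ into the ray of $S$. The frames of the holonomy reduction are unimodular, and those among them which send $\mathsf S$ into this ray form $\mathcal P$. Thus $(\mathcal P,\varpi)$ is the geometry induced by the reduction, in the sense of~\cite{CGH}.

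Lastly, the elements of $\mathcal P$ are the frames $(I,S,\nabla_{m_1}S,\dots,\nabla_{m_{n-1}}S)$, where the $m_i$ are orthonormal for $h$. Hence $\mathcal P$ is the bundle of Carrollian frames $(\n,m_1,\dots,m_{n-1})$. By \eqref{eq:gauss} with $Q=\eps h$, the entries of $\varpi$ are, up to sign, those of the solder form and of the connection form of $\tn$. Each structure therefore determines the other.
\end{proof}

If $M$ is oriented, then $E$ has a parallel volume form and each $O$ may be replaced by $SO$, as in~\cite{BH2}. This completes the proof of the theorem stated in the introduction.

\subsection{The connection in a trivialisation}

Let $\tau$ be a scale extending $\tau_0$. Then $e=\eps D\tau$ is a section of $\eH_\pm\to\Hc_\pm$, and defines a fibre coordinate $u$ by $S=e+uI$. We lift vector fields on $\Hc_\pm$ so that they annihilate $u$, and write $e_V=\nabla_Ve$. Let $\nabla^h$ be the Levi-Civita connection of $h$ on $\Hc_\pm$.

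\begin{prop}\label{prop:explicit}
There is a symmetric tensor $k$ on $\Hc_\pm$ such that the cotractor connection along $\Hc_\pm$ is
\begin{equation}\label{eq:down}
\nabla_Ue=e_U,\qquad\nabla_Ue_V=e_{\nabla^h_UV}-\eps h(U,V)\,e+k(U,V)\,I,\qquad\nabla I=0 .
\end{equation}
The tractor connection of $\eH_\pm$ is
\begin{equation}\label{eq:up}
\nabla S=\nabla e+\dd u\,I,\qquad\nabla_Ue_V=e_{\nabla^h_UV}-\eps h(U,V)\,S+(k+\eps uh)(U,V)\,I,\qquad\nabla I=0,
\end{equation}
so that $\tn_UV=\nabla^h_UV+(k+\eps uh)(U,V)\,\n$. If $\tau$ is replaced by $\tau+\eps\omega\sigma$, then
\[ u\mapsto u-\omega,\qquad k\mapsto k+\nabla^h\dd\omega+\eps\omega h . \]
Finally, let $\rho=\sigma/\tau$ and $\nu=\rho^{-4}\hat g^{-1}(\dd\rho,\dd\rho)$, and let $P$ be the Schouten tensor of $\nabla^\tau$. On vector fields tangent to the level sets of $\rho$,
\begin{equation}\label{eq:k}
k=\lim_{\rho\to0}\rho^{-1}\big(\nu^{-1}P-\rho^2\hat g\big).
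\end{equation}
\end{prop}

\begin{proof}
Since $\tn$ is torsion-free and preserves $h$, the Koszul formula shows that $\tn_UV$ projects to $\nabla^h_UV$. Let $k(U,V)$ be its $\n$-component at $u=0$; this is symmetric because there is no torsion. Then \eqref{eq:down} is \eqref{eq:gauss} restricted to $u=0$, and substituting $e=S-uI$ gives \eqref{eq:up}. The change of scale replaces $e$ by $e+\omega I$ and $e_V$ by $e_V+(V\omega)I$. Inserting these in \eqref{eq:down} gives the transformation rule. Equation \eqref{eq:k} is proved in Appendix~\ref{app}.
\end{proof}

By \eqref{eq:k}, $k$ is the tensor written $\tau_0^{-1}\iota^*\upsilon_{ab}$ in~\cite[Section 4.1]{BH2}. Thus \eqref{eq:down} is the non-effective boundary connection of that section, and \eqref{eq:up} is the connection of~\cite[Theorem 4.2]{BH2}.\footnote{The direction of the $\R$-action is a convention. We follow the one used in the proof of that theorem; the opposite choice reverses $u$ and $\n$.}

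\begin{rema}
Although we did not need it, the extended tractor bundle of~\cite{BH2} can be recovered at once. The stabiliser of a null vector in $O(p+1,q+1)$ is isomorphic to $G$, and acts on the orthogonal space of that vector as $G$ acts on $\mathbb V$. The frames of $\T^*$ adapted to $(I,H)$ form a principal $G$-bundle with connection over all of $M$. The associated bundle with fibre $\R^{p+1,q+1}$ then has a parallel metric and a parallel null section, and its quotient by this section is $\T$.
\end{rema}

\subsection{Null infinity}

Theorem~\ref{thm:projective} holds over the whole of $\B$, including $\Hc_0$. This settles the question of projective compactness raised at the end of~\cite{BH2}.

\begin{prop}
If it is non-empty, $\eH_0=\pi^{-1}(\Hc_0)$ is a smooth hypersurface of $\eH$. The Carrollian connection of $\eH_\pm$ is projectively compact of order $2$, with boundary $\eH_0$.
\end{prop}

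\begin{proof}
Work in a scale defined on all of $M$, and put $\lambda=H(S,S)=\langle x,x\rangle$. This function vanishes exactly on $\eH_0$, and $U\lambda=2\langle x,\nabla_{\bar U}x\rangle$. If $\lambda$ and $\dd\lambda$ vanished at the same point, then by \eqref{eq:K} the non-zero tractor $x$ would be orthogonal to all of $K$, which is impossible. So $|\lambda|$ is a defining function on each side of $\eH_0$. The Carrollian connection is the one defined by $|\lambda|^{-1/2}S$. By Lemma~\ref{lem:recognition}, adding $\dd\lambda/(2\lambda)$ to it gives the connection defined by $S$, which is smooth on $\eH$.
\end{proof}

For Minkowski space, $\eH_0$ is the space of co-oriented null affine hyperplanes, that is, conformal null infinity $\mathscr I^+\sqcup\mathscr I^-$.

\appendix
\section{Proof of Equation~(\ref{eq:k})}\label{app}

This computation serves only for the comparison with~\cite{BH2}. We work near $\Hc_\pm$ in the scale $\tau$, and put $\xi=D\tau$. By (T2), $\xi(x)=1$ and $\xi(\nabla_Vx)=0$. Differentiating with the help of \eqref{eq:tractor} gives
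\[ (\nabla_U\xi)(x)=0,\qquad(\nabla_U\xi)(\nabla_Vx)=P(U,V). \]
On $\Mint$ we have $\xi=D(\rho^{-1}\sigma)$, so $H(\xi,\xi)=\nu$. In particular $\nu$ is smooth up to the boundary, where $\nu=\eps$ and $H\xi=\eps x$. We may therefore write
\begin{equation}\label{eq:t}
H\xi=\nu x-\rho t
\end{equation}
for a smooth tractor $t$. Applying $\xi$ and $I$ to \eqref{eq:t} gives $\xi(t)=0$ and $I(t)=\nu$. For any vector $W$,
\[ W\nu=2(\nabla_W\xi)(H\xi)=-2\rho\,(\nabla_W\xi)(t), \]
and hence $\nu=\eps+O(\rho^2)$.

From here on, let $U\rho=V\rho=0$. Then $U\nu$ and $V\nu$ are $O(\rho^2)$, and the last display shows that $e_V(t)=0$ along the boundary, for every such $V$. Evaluating the second equation of \eqref{eq:down} on $t$ now gives
\[ \eps k(U,V)=(\nabla_Ue_V)(t)=-e_V(\nabla_Ut). \]
Differentiating \eqref{eq:t} gives
\[ H\nabla_U\xi=\nu\nabla_Ux-\rho w,\qquad w=\nabla_Ut-\rho^{-1}(U\nu)\,x . \]
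The tractor $w$ is smooth and equals $\nabla_Ut$ along the boundary. It lies in $K$, since $H\nabla_U\xi$ and $\nabla_Ux$ do. Take the inner product with $\nabla_Vx\in K$, and use $x=\rho\hat x$:
\[ P(U,V)=\nu\rho^2\hat g(U,V)-\rho\,\langle w,\nabla_Vx\rangle . \]
Along the boundary $\nabla_Vx=He_V$, so $\langle w,\nabla_Vx\rangle=e_V(\nabla_Ut)=-\eps k(U,V)$. Dividing by $\rho\nu$ and letting $\rho\to0$ proves \eqref{eq:k}. \qed

\end{document}
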